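# Entropic expulsion of skyrmions on the kagome lattice, at and away from the chiral spin liquid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of a kagome magnet tuned to a chiral spin liquid show that heating can remove skyrmions and restore a field-polarised state. Here we prove this effect in the thermodynamic limit for weak in-plane Dzyaloshinskii-Moriya (DM) coupling $D$, and we determine its temperature scale. The spin liquid is not required. Any out-of-plane coupling $0<|D^z|<\sqrt3$ generates an entropic anisotropy $\frac T3\ln[1-(D^zm_z)^2/3]$ per spin. This gives an asymptotically exact formula for the temperature $T_g$ at which the skyrmions disappear. At the spin-liquid point the anisotropy diverges logarithmically, and $T_g$ drops to order $D^2/\ln(1/D)$.

Heating usually destroys a skyrmion together with the magnetic order that supports it. Rosales, Gómez Albarracín, Pujol and Jaubert found an exception [1]. In their Monte Carlo study, performed at $D=0.5$ and $D^z=\sqrt3$, the skyrmions disappear on heating into a field-polarised (FP) background. They attributed this to the entropy of a chiral spin liquid [2]. Later work explored the parameter space with Luttinger-Tisza and Monte Carlo methods [3] and simulated the effect of strain [4]. To our knowledge, there is neither a proof of the effect nor a formula for $T_g$.

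Our aim is to provide both. The mechanism is order by disorder. Magnon spectra of DM ferromagnets depend on the direction of the magnetisation [5], and thermal fluctuations can therefore select a uniform direction [6,7]. Spin-wave selection has been made rigorous in other models [8]. Here we need it for non-uniform, topological textures, and also at a point where the harmonic expansion diverges. All proofs are in the Supplemental Material.

**Model design.** We consider $N$ classical unit spins on a kagome torus of unit bond length, with the Hamiltonian of Ref. [1],

$$
\mathcal H=\sum_{\langle ij\rangle}\big[1-\mathbf S_i\cdot\mathbf S_j+(D^z\mathbf z+D\,\mathbf e_{ij})\cdot(\mathbf S_i\times\mathbf S_j)\big]+B\sum_i(1-z_i).\tag{1}
$$

Here $z_i=S_i^z$, $\mathbf e_{ij}$ points from $i$ to $j$, and bonds run anticlockwise around each triangle. We set $\gamma=D^z/\sqrt3$, so that the spin liquid lies at $|\gamma|=1$. All results are even in $\gamma$, so the orientation convention does not matter.

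Let $f$ be the free energy per spin, $M=\langle z_i\rangle$ the magnetisation, and $s_i=1-z_i^2$. The limit $N\to\infty$ is always taken first. Statements about averages hold for all limit points.

On a triangle $\Delta$, let $\mathbf m_\Delta$ be the mean spin and $G_\Delta=(G_1,G_2)$ the gradient of the affine interpolation of its spins. Then, exactly,

$$
\mathcal H=\mathcal H_0+D\mathcal H_1+B\sum_i(1-z_i),\qquad 
\mathcal H_0=\tfrac32\sum_\Delta q(G_\Delta),\qquad 
\mathcal H_1=\tfrac32\sum_\Delta w(\mathbf m_\Delta,G_\Delta),\tag{2}
$$

where

$$
q(G)=\tfrac12|G|^2+\gamma\,\mathbf z\cdot(G_1\times G_2),\qquad 
w(\mathbf m,G)=\mathbf x\cdot(\mathbf m\times G_1)+\mathbf y\cdot(\mathbf m\times G_2).
$$

To count skyrmions without counting magnons, we average spins and gradients over blocks $P$ of $\ell\times\ell$ unit cells. The skyrmion density is the block Pontryagin density

$$
n_{sk}=-\langle\rho_P\rangle/4\pi,\qquad \rho_P=\bar{\mathbf S}_P\cdot(\bar G_{P,1}\times\bar G_{P,2}),
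$$

with $\ell\to\infty$ taken last.

**Results.** Consider $\mathcal H_0$ near a uniform state $\mathbf m$. The determinant of its three-band spin-wave matrix factorises:

$$
\det\mathsf h(\mathbf k;m_z)=48\,(1-\gamma^2m_z^2)\,(1-c_1c_2c_3),\qquad c_a=\cos(\mathbf k\cdot\mathbf e_a),\tag{3}
$$

where the bond vectors satisfy $\mathbf e_1+\mathbf e_2+\mathbf e_3=0$. With a bar denoting the Brillouin-zone average, define

$$
f_{sw}=-T\ln(2\pi T)+\frac T3\,\overline{\ln\det\mathsf h(\mathbf k;1)},\qquad 
W(m_z)=\ln\frac{1-\gamma^2m_z^2}{1-\gamma^2},\qquad \lambda=W(0).
$$

A *texture* is a smooth unit vector field on the plane that equals $\mathbf z$ outside a compact set. Its degree is $Q$, with $Q=-1$ for a skyrmion. Its energy is

$$
\mathcal E_\tau[\mathbf m]=\int\Big[\tfrac12|\nabla\mathbf m|^2+w(\mathbf m,\nabla\mathbf m)+b(1-m_z)+\frac\tau3W(m_z)\Big].\tag{4}
$$

Let $e(b,\tau)\le0$ be the infimum of $\mathcal E_\tau/|\Omega_L|$ over all $L$ and all textures supported in a $60^\circ$ rhombus $\Omega_L$ of side $L$. The function $e_0(b)=e(b,0)$ is the ground-state energy density of the ordinary chiral magnet. It satisfies $e_0(b)\le b-\frac12$, and it is negative below a critical field $b_c>2/3$. Numerically $b_c\approx0.80$ [9], a value we do not use.

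**Theorem 1.** *Fix $|\gamma|<1$ and $b,\tau>0$. Set $B=bD^2$ and $T=\tau D^2$, and let $D\to0$.*

*(a) The free energy satisfies $(f-f_{sw})/D^2\to e(b,\tau)$.*

*(b) For $\gamma\ne0$ and $b<b_c$, define*

$$
\tau_g=3\sup_{\mathbf m\not\equiv\mathbf z}\frac{-\mathcal E_0[\mathbf m]}{\int W(m_z)}.\tag{5}
$$

*Then $3|e_0(b)|\le\lambda\tau_g\le6$, and the following hold in the limit.*

- *If $\tau>\tau_g$, then $M=1$ and $n_{sk}/D^2=0$.*
- *If $\tau<\tau_g$, then $e<0$ and $1-M\ge|e|/4$. If also $b\ge\pi^2/16$, then $n_{sk}/D^2\ge|e|/4\pi$.*

*(c) As $|\gamma|\to1$, every limit point of $\lambda\tau_g$ lies in $[\frac32-3b,\frac32]$.*

The window $\pi^2/16\le b<b_c$ is not empty, since $\pi^2/16<2/3$. In this window, heating through $T_g=\tau_gD^2$ removes a positive density of skyrmions and *raises* the magnetisation to saturation. For $D^z=0$ we have $W=0$, and the limit in (a) does not depend on temperature.

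At the spin-liquid point $\lambda$ is infinite and a different argument is needed. Define

$$
\kappa=1-|\gamma|+\sqrt T,\qquad \Lambda=\ln(1+1/\kappa),\qquad t=\frac{T\Lambda}{3D^2},\qquad f_*=-T\ln(T\kappa^{-1/3}).
$$

**Theorem 2.** *Let $|\gamma|\le1$ and $0<T\le1$.*

*(a) If $t\ge3+\delta$ with $\delta>0$, and $0<B\le\sqrt T$, then*

$$
\langle\ln(1+s_i/\kappa)\rangle\le C_\delta,\qquad 1-M\le C_\delta T/B,\qquad |f-f_*|\le C_\delta T,\tag{6}
$$

*where $C_\delta$ depends only on $\delta$.*

*(b) Let $D\to0$ and $\kappa\to0$, with $b=B/D^2$ and $t<|e_0(b)|$ fixed. Then $\liminf\langle s_i\rangle\ge(|e_0(b)|-t)/3$.*

For the coupling $D^z=\sqrt3$ of Ref. [1], fix $0<b<b_c$ and put $T=\vartheta D^2/\ln(1/D)$, so that $t\to\vartheta/3$.

- For $\vartheta<3|e_0(b)|$, the magnetisation stays bounded away from saturation.
- For $\vartheta>9$, we have $1-M=O(1/\ln(1/D))$.

The re-entrance therefore occurs at

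$$
T_g\asymp \frac{D^2}{\ln(1/D)}.\tag{7}
$$

Above it, $f=\frac56T\ln(1/T)+O(T)$. The coefficient $5/6$ corresponds to one quartic mode in three, in the counting of Ref. [10]. This is consistent with the specific heat below 1 seen in Ref. [1].

**Running summary.** Temperature acts on skyrmions as an easy-axis anisotropy. For small $D^z$ its strength is $T(D^z)^2/9$ per spin. Closer to the spin liquid, and in weak field, Theorem 1(c) gives

$$
T_g\simeq\frac{3D^2}{2\ln[1/(1-\gamma^2)]}.
$$

At the spin liquid itself, quartic fluctuations cut off the logarithm at $1-|\gamma|\sim\sqrt T$. The in-plane coupling does not shift the flat band of the FP state, because $\mathcal H_1$ is cubic in the tilt of the spins [Eq. (D2)]. Instead, the tilt inside a texture stiffens the soft modes, which costs entropy.

**Discussion.** The protection observed in Ref. [1] thus extends, at weak $D$, to the whole interval $0<|D^z|\le\sqrt3$. It needs no fine tuning, and the spin liquid strengthens it by a logarithm. Anisotropic interactions are otherwise absent from the continuum limit, so $T_g$ is fixed by the zero-temperature problem (5).

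These results have limits. They concern weak $D$ and make no numerical prediction for $D=0.5$. At exactly $|\gamma|=1$ we determine $T_g$ only up to a constant factor, and we control the magnetisation but not the topological charge. We do not distinguish skyrmion gas, liquid and solid, decide whether $n_{sk}$ vanishes continuously at $T_g$, or address the bimeron glass.

## Supplemental Material

### A. Lattice identities

For an anticlockwise bond $\mathbf e$ of a triangle,

$$
\mathbf S_j-\mathbf S_i=G\mathbf e,\qquad 
\mathbf S_i\times\mathbf S_j=\mathbf m_\Delta\times G\mathbf e+\frac{G_1\times G_2}{2\sqrt3}.
$$

Summing with $\sum\mathbf e=0$ and $\sum\mathbf e\otimes\mathbf e=\frac32\mathbb 1$ gives Eq. (2). Since $q(G)\ge\frac12(1-|\gamma|)|G|^2$, we also have

$$
\mathcal H_0\ge c_0\sum_{\langle ij\rangle}|\mathbf S_i-\mathbf S_j|^2,\qquad c_0=\tfrac12(1-|\gamma|).\tag{A1}
$$

Bonds parallel to $\mathbf e$ form straight lines, along which up and down triangles alternate. Hence the sum of $G_\Delta\mathbf e$ over two consecutive triangles is a difference of spins on one sublattice. The sum over a block telescopes to its boundary.

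Write deviations from a uniform state $\mathbf m$ as complex numbers $u_i$ in the tangent plane. The harmonic energy of a bond is

$$
\tfrac12(|u_i|^2+|u_j|^2)-\mathrm{Re}(\zeta\bar u_iu_j),\qquad \zeta=1+i\sqrt3\,\gamma m_z.
$$

The total is $\frac12u^\dagger\mathsf hu$, where $\mathsf h(\mathbf k)$ has diagonal entries $4$ and cyclic off-diagonal entries $-2\zeta c_a$. Therefore

$$
\det\mathsf h=64-16|\zeta|^2\sum_ac_a^2-16\,\mathrm{Re}(\zeta^3)\,c_1c_2c_3.
$$

Using $\sum_ac_a^2=1+2c_1c_2c_3$ gives Eq. (3).

### B. Proof of Theorem 1(a)

We prove a slightly stronger statement. Add $3\ell^2\mu\sum_P\rho_P$ to $\mathcal H$, with $|\mu|\le(1-|\gamma|)/4$, and call the free energy $f_\mu$. Define $e(b,\tau,\mu)$ by adding $4\pi\mu Q$ to $\mathcal E_\tau$. We claim that

$$
\lim_{\ell\to\infty}\limsup_{D\to0}\left|\frac{f_\mu-f_{sw}}{D^2}-e(b,\tau,\mu)\right|=0.\tag{B1}
$$

A unit cell is an up triangle, and we assign one adjacent down triangle to it. A block then has $3\ell^2$ spins and $2\ell^2$ assigned triangles. Constants in this section may depend on $\gamma,b,\tau$.

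**Separating textures from magnons.** Let $\eta=1/\ell$ with $\ell\ge8$. Because $q$ is a quadratic form, the triangles assigned to $P$ satisfy

$$
\sum_\Delta q(G_\Delta)=2\ell^2q(\bar G_P)+\sum_\Delta q(G_\Delta-\bar G_P).
$$

Define

$$
F_P=\tfrac32(1-2\eta)\min_G\sum_{\Delta\subset P}q(G_\Delta-G)+\eta c_0\sum{}'\,|\mathbf S_i-\mathbf S_j|^2.
$$

The first sum runs over triangles with all vertices in $P$. The primed sum contains the bonds inside $P$, and one bond to a spin $\mathbf S_*$ of the block on its left.

Split $\mathcal H_0$ into fractions $\eta$, $1-2\eta$ and $\eta$, and apply (A1) to the last. The perturbed Hamiltonian is then at least

$$
\mathcal M+\sum_P\Big[F_P-\frac T3\sum_{i\in P}W(z_i)\Big],
$$

where

$$
\mathcal M=\eta\mathcal H_0+3\ell^2\sum_P\big[(1-2\eta)q(\bar G_P)+\mu\rho_P\big]+D\mathcal H_1+D^2\sum_i\Big[b(1-z_i)+\frac\tau3W(z_i)\Big].
$$

**The block integral.** For fixed $\mathbf S_*$, the function $F_P$ has a unique, nondegenerate zero at $\mathbf S_i\equiv\mathbf S_*$. Let $A$ be its real Hessian there. Laplace's method gives, uniformly in $\mathbf S_*$ as $T\to0$,

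$$
\int\prod_{i\in P}d\mathbf S_i\;e^{-F_P/T+\frac13\sum_iW(z_i)}=(2\pi T)^{3\ell^2}(\det A)^{-1/2}e^{\ell^2W(z_*)}(1+o(1)).
$$

Let $A_{\rm per}$ be the Hessian of $\mathcal H_0$ about $\mathbf S_*$ on the $\ell\times\ell$ torus. Its nonzero eigenvalues lie in $[c\ell^{-2},C]$.

For deviations vanishing near the boundary of $P$, telescoping gives $\sum G_\Delta=0$. Thus $A\ge(1-2\eta)A_{\rm per}$ on a subspace of codimension $O(\ell)$. The primed sum also gives $A\ge c\ell^{-4}$. The min-max principle, Eq. (3) and a Riemann sum now yield

$$
\tfrac12\ln\det A\ge\ell^2\big[\,\overline{\ln\det\mathsf h(\mathbf k;1)}+W(z_*)\big]-C\ell\ln\ell.\tag{B2}
$$

The dependence on $\mathbf S_*$ cancels, and the block integral is at most $\exp(-3\ell^2f_{sw}/T+C\ell\ln\ell)$.

Integrate the blocks from right to left in each row, omitting $F_P$ in the first column. That column has only $O(\sqrt N)$ spins, so

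$$
f_\mu\ge f_{sw}+\liminf_{N\to\infty}\frac{\min\mathcal M}N-CT\,\frac{\ln\ell}\ell.\tag{B3}
$$

**The texture energy.** Partition the torus into rhombi of blocks with side approximately $L/D$. Minimise the terms of $\mathcal M$ assigned to each rhombus separately. The minimum is non-positive, as the FP state shows. Completing squares in Eq. (2) then bounds the rhombus's share of $\mathcal H_0$ by $C_\eta L^2$.

Rescale lengths by $D$ and let $D\to0$. The piecewise linear interpolations of the three sublattices are bounded in $H^1$. Along a subsequence they converge in $L^2$ to a common limit $\mathbf m\in H^1(\Omega_L;S^2)$. By Section A, cell averages and block averages of $G_\Delta/D$ converge weakly in $L^2$ to $\nabla\mathbf m$.

The DM term converges because it is a product of a strongly and a weakly convergent factor. The potential terms converge as well. The block integrand is non-negative, convex in $\bar G$ and continuous in $\bar{\mathbf S}$, so its integral is lower semicontinuous [11]. Dropping $\eta\mathcal H_0$, the limiting energy per spin in units of $D^2$ is at least

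$$
\frac1{|\Omega_L|}\int_{\Omega_L}\Big[(1-2\eta)q(\nabla\mathbf m)+\mu\rho+w+b(1-m_z)+\frac\tau3W\Big],\tag{B4}
$$

where $\rho=\mathbf m\cdot(\partial_x\mathbf m\times\partial_y\mathbf m)$. This integrand is at least $c|\nabla\mathbf m|^2-C$. Hence $\int|\nabla\mathbf m|^2\le CL^2$, with $C$ independent of $\ell$ and $L$.

We next impose the boundary value $\mathbf z$, using the following projection lemma [12]. A map in $H^1(U;\mathbb R^3)$ with sphere-valued trace can be replaced by a sphere-valued map with the same trace, increasing its Dirichlet energy by at most an absolute factor.

Among the outermost $\lfloor\sqrt L\rfloor$ frames of unit width, one carries Dirichlet energy at most $CL^{3/2}$. Across it, interpolate linearly from $\mathbf m$ to $\mathbf z$ and apply the lemma. Set the field to $\mathbf z$ outside. This increases the integral in (B4) by at most $CL^{3/2}$.

The new field is an $H^1$ limit of textures, since smooth sphere-valued maps are dense in two dimensions [13]. For it, the $\gamma$ term in $q$ integrates to zero and $\int\rho=4\pi Q$. Thus (B4) is at least $e(b,\tau,\mu)-C\eta-CL^{-1/2}$. Letting $L\to\infty$ in this estimate and using (B3) proves the lower bound in (B1).

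**The trial state.** Repeat a texture $\mathbf m$ periodically and set $\mathbf S_i^0=\mathbf m(D\mathbf r_i)$. In each block choose one reference spin $\mathbf m_P$ among the $\mathbf S_i^0$. Choose rotations $R_i=\mathbb 1+O(\ell D)$ taking $\mathbf m_P$ to $\mathbf S_i^0$.

Let $A_P$ be the restriction to $P$ of the infinite-lattice Hessian about $\mathbf m_P$. Independently in each block, draw tangent vectors $u_i$ from the centred Gaussian with covariance $A_P^{-1}$, conditioned on $|u_i|\le T^{-1/4}$. Put

$$
\mathbf S_i=R_i\big(\sqrt T\,u_i+\sqrt{1-T|u_i|^2}\,\mathbf m_P\big).
$$

The symmetry $u\to-u$ gives $\langle\mathbf S_i-\mathbf S_i^0\rangle=O(T)$. As $D\to0$ at fixed $\ell$, the contributions are as follows.

- The harmonic energy is $T+o(T)$ per spin, since terms between different blocks have zero mean. All other fluctuation corrections to $\mathcal H$ are $o(D^2)$ per spin.
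- The entropy of a block is $3\ell^2[1+\ln(2\pi T)]-\frac12\ln\det A_P+o(1)$.
- The matrix $A_P$ has spectrum in $[c\ell^{-2},C]$ and differs from $A_{\rm per}$ by rank $O(\ell)$. By interlacing, $\frac12\ln\det A_P$ equals the first term on the right of (B2), evaluated at $\mathbf m_P$, up to $O(\ell\ln\ell)$.
- The fluctuation of $\bar G_P$ is $\ell^{-2}$ times a sum over $O(\ell)$ boundary spins. In each block, $\sum|u_i|^2$ over these spins is at most $Cu^{\mathsf T}A_Pu$, whose mean is $O(\ell^2)$. The fluctuation therefore has mean square $O(T/\ell)$, and $\langle\rho_P\rangle/D^2=\rho+O(\ell^{-1/2})$.

The Gibbs variational principle gives

$$
\limsup_{D\to0}\frac{f_\mu-f_{sw}}{D^2}\le\frac{\mathcal E_\tau[\mathbf m]+4\pi\mu Q}{|\Omega_L|}+C_{\mathbf m}\ell^{-1/2}.
$$

Let $\ell\to\infty$ and optimise over $\mathbf m$. This proves (B1). ∎

### C. Proof of Theorem 1(b,c)

**Elementary bounds.** Put $\boldsymbol\nu=\mathbf z\times\mathbf m$ and $s=1-m_z^2$. Then

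$$
w=-\mathbf m\cdot\mathrm{curl}\,\mathbf m=m_z\,\mathrm{div}\,\boldsymbol\nu-\boldsymbol\nu\cdot\nabla m_z,\qquad \int w=-2\int\boldsymbol\nu\cdot\nabla m_z.
$$

Concavity in $s$ gives $\lambda s\le W\le\lambda$. Completing a square gives, for $0\le\sigma<1$,

$$
\mathcal E_\tau\ge\int\Big[\frac\sigma2|\nabla\mathbf m|^2+b(1-m_z)+\Big(\frac{\tau\lambda}3-\frac2{1-\sigma}\Big)s\Big].\tag{C1}
$$

By Eq. (5), $e<0$ exactly when $\tau<\tau_g$. Equation (C1) with $\sigma=0$ gives $\lambda\tau_g\le6$. The bound $e\le e_0+\tau\lambda/3$ gives $\lambda\tau_g\ge3|e_0|$.

The helix $(0,\sin x,\cos x)$, cut off as in Section B, gives $e_0\le b-\frac12$.

Next take the skyrmion with $\boldsymbol\nu$ pointing radially outwards and polar angle $\theta=\pi(1-r/R)$ for $r<R$. It has $Q=-1$ and

$$
\frac{\mathcal E_0}{2\pi}=\frac{\pi^2}4+\frac12\int_0^\pi\frac{\sin^2y}y\,dy-\frac{\pi R}2+b\Big(\frac12-\frac2{\pi^2}\Big)R^2.\tag{C2}
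$$

The integral is smaller than $1.22$, so the minimum over $R$ is negative at $b=2/3$. Hence $b_c>2/3$.

**Negative energy requires net topological charge.** We use a calibration of the type introduced in Refs. [14–16], adapted here to a straight wall.

Write $\boldsymbol\nu=\sin\theta\,\mathbf a$ with $\mathbf a=(\cos\phi,\sin\phi)$. Denote derivatives along $\mathbf a$ and $\mathbf z\times\mathbf a$ by $\partial_\parallel$ and $\partial_\perp$, and set

$$
X=\partial_\parallel\theta,\quad Y=\sin\theta\,\partial_\perp\phi,\quad X'=\partial_\perp\theta,\quad Y'=\sin\theta\,\partial_\parallel\phi.
$$

Then $w=X+Y\cos\theta$ and $\rho=XY-X'Y'$. Define

$$
p=\frac\pi2\sin\frac\theta2,\qquad v=\pi\Big(1-\cos\frac\theta2\Big)-\theta,\qquad g=\frac{\sin\theta\cos\theta+v}{p\sin\theta}.
$$

The function $g$ extends continuously to both poles. The field $v\mathbf a$ is a Lipschitz function of $\mathbf m$ that vanishes at $\mathbf z$. Since $dv/d\theta=p-1$,

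$$
\begin{aligned}
&\tfrac12|\nabla\mathbf m|^2+w+\tfrac12p^2+\mathrm{div}(v\mathbf a)+g\rho\\
&\quad=\tfrac12(X+p+gY)^2+\tfrac12(1-g^2)Y^2+\tfrac12(X'^2+Y'^2)-gX'Y'.
\end{aligned}
$$

The right-hand side is non-negative if $|g|\le1$. To check this, note that both functions $(1\mp g)\,p\sin\theta$ vanish at $\theta=0$ and $\pi$. With $y=\sin(\theta/2)$, their $\theta$ derivatives are respectively

$$
y\big[(\tfrac\pi2+8y)(1-y^2)-\pi y^2\big],\qquad y(1-y^2)\big(\tfrac{3\pi}2-8y\big).
$$

Each changes sign once, from positive to negative; the first bracket is concave in $y$. Both functions are therefore non-negative.

Now $\frac12p^2=\frac{\pi^2}{16}(1-m_z)$. The degree formula gives $\int g\rho=4\pi\bar gQ$, where $\bar g$ is the mean of $g$ on the sphere. Hence

$$
\mathcal E_\tau\ge-4\pi\bar g\,Q\qquad\text{for }b\ge\pi^2/16.\tag{C3}
$$

Testing this with the skyrmion (C2) shows that $-1\le\bar g<0$.

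**Observables.** The finite-volume free energy is concave in $b$ and $\mu$. By (B1), all limiting values of $M$ and $n_{sk}/D^2$ satisfy

$$
e(b+\beta,\tau,\mu)-e(b,\tau,0)\le\beta(1-M)-4\pi\mu\,n_{sk}/D^2\tag{C4}
$$

for small $\beta$ and $\mu$ of either sign.

Suppose $\tau>\tau_g$. Write $\mathcal E_\tau$ as a convex combination of $\mathcal E_{\tau_g}\ge0$ and $\mathcal E_{\tau'}$, with $\tau'>\max(\tau,12/\lambda)$. Equation (C1) with $\sigma=\frac12$ gives

$$
\mathcal E_\tau\ge c\int\big(|\nabla\mathbf m|^2+1-m_z\big).
$$

Since $8\pi|Q|\le\int|\nabla\mathbf m|^2$, the left side of (C4) vanishes for all small $\beta,\mu$. This forces $M=1$ and $n_{sk}/D^2=0$.

Suppose $\tau<\tau_g$. Equation (C1) gives $\mathcal E_\tau\ge-4\int(1-m_z)$. Thus $e(b+\beta,\tau,0)\ge(1-\beta/4)e$ for small $\beta>0$, and (C4) gives $1-M\ge|e|/4$.

If also $b\ge\pi^2/16$, Eq. (C3) gives $e(b,\tau,\mu)\ge(1-\mu/\bar g)e$ for small $\mu<0$. Then (C4) gives $n_{sk}/D^2\ge|e|/4\pi$. This proves (b).

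**The constant $3/2$.** The lower bound in (c) follows from $e_0\le b-\frac12$.

For the upper bound, fix a small $\delta$ and put $\chi=\min(s/\sin^2\delta,1)$. Construct $\tilde{\mathbf m}$ by collapsing the polar caps of angle $\delta$ to the poles and stretching $\theta$ linearly in between. Then

$$
|\nabla\tilde{\mathbf m}|\le(1+C\delta)|\nabla\mathbf m|,\qquad |\mathbf m-\tilde{\mathbf m}|\le C\delta\sqrt\chi.
$$

Integration by parts shows that the two DM energies differ by

$$
\Big|\int(\mathbf m-\tilde{\mathbf m})\cdot\mathrm{curl}(\mathbf m+\tilde{\mathbf m})\Big|\le C\delta\int(|\nabla\mathbf m|^2+\chi).
$$

Moreover $\int|\nabla\tilde{\mathbf m}|^2\ge\int|\mathrm{curl}\,\tilde{\mathbf m}|^2$, and $\nabla\tilde{\mathbf m}=0$ where $\chi<1$. Completing the square in $\mathrm{curl}\,\tilde{\mathbf m}$ gives

$$
\mathcal E_0[\mathbf m]\ge-(\tfrac12+C\delta)\int\chi.
$$

By concavity, $W\ge\chi\,W(\cos\delta)$, and $W(\cos\delta)/\lambda\to1$ as $|\gamma|\to1$. Equation (5) gives $\limsup\lambda\tau_g\le\frac32+C\delta$. Let $\delta\to0$. ∎

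### D. Proof of Theorem 2

Constants in this section are independent of $\gamma,T,D,B$. Put $\psi_j=S_j^x+iS_j^y$ and $\omega=e^{2\pi i/3}$. A Fourier transform on one triangle gives its contribution to $\mathcal H_0$:

$$
U_\Delta=\frac12\sum_{\rm bonds}(z_i-z_j)^2+\frac{1+|\gamma|}2\Big|\sum_ja_j\Big|^2+\frac{1-|\gamma|}2\Big|\sum_j\omega^{\pm j}\psi_j\Big|^2.\tag{D1}
$$

Here $a_j=\omega^{\mp j}\psi_j$, and the upper signs apply for $\gamma\ge0$.

**Energy.** Let $\boldsymbol\nu_i=\mathbf z\times\mathbf S_i$. Since $\sum_j\mathbf e_{ij}=0$ at every site,

$$
\mathcal H_1=\sum_{\langle ij\rangle}(z_i-z_j)\,\mathbf e_{ij}\cdot(\boldsymbol\nu_i+\boldsymbol\nu_j).\tag{D2}
$$

Complete the square with the first term of (D1), and use $\sum_j(\mathbf e_{ij}\cdot\boldsymbol\nu_i)^2\le3s_i$. For $0<\eta<1$ this gives

$$
(1-\eta)\mathcal H_0+D\mathcal H_1\ge-\frac{3D^2}{1-\eta}\sum_is_i.\tag{D3}
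$$

**Entropy of one triangle.** We claim that

$$
\int d\mathbf S_3\,e^{-U_\Delta/T}\le CT,\qquad 
\int d\mathbf S_2\,d\mathbf S_3\,e^{-U_\Delta/T}\le\frac{CT^2}{\kappa+s_1},\tag{D4}
$$

uniformly in the spins held fixed.

By (D1), $U_\Delta\ge c|\mathbf S_3-\mathbf p|^2$ for a point $\mathbf p\in\mathbb R^3$ determined by $\mathbf S_1$ and $\mathbf S_2$. This proves the first bound.

For the second, (D1) shows that $|a_1+a_2|^2-s_3$ and all differences $s_i-s_j$ are $O(\sqrt{U_\Delta})$. With $\alpha=\arg a_2-\arg a_1$, it follows that $s_1(1+2\cos\alpha)=O(\sqrt{U_\Delta})$. Combining this with (A1),

$$
U_\Delta\ge c\big[(z_1-z_2)^2+s_1^2(1+2\cos\alpha)^2+(1-|\gamma|)|\mathbf S_1-\mathbf S_2|^2\big].
$$

Use half of $U_\Delta$ to integrate out $\mathbf S_3$. The remaining integral, with measure $dz_2\,d\alpha$, is bounded by each of

$$
C\sqrt T,\qquad CT/s_1,\qquad CT/(1-|\gamma|).
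$$

The middle bound holds because the zeros of $1+2\cos\alpha$ are simple. Taking the smallest of the three proves (D4).

**Entropy of the lattice.** View the lattice as horizontal lines alternating with rows of apex sites. Remove one row of down triangles, which can only increase the integral below. Then integrate from top to bottom.

Each apex is integrated with the up triangle beneath it, giving $CT$. Each pair of sites on a line is integrated with the down triangle beneath it, giving $CT^2/(\kappa+s_{\rm apex})$. Therefore

$$
\int e^{-\mathcal H_0/T}\prod_{\rm apex}(1+s_i/\kappa)\le(CT^3/\kappa)^{N/3}e^{O(\sqrt N)}.
$$

The same holds for the other two sublattices. It also holds for $\eta\mathcal H_0$, with $C$ replaced by $C_\eta$. Hölder's inequality gives

$$
\int e^{-\eta\mathcal H_0/T}\prod_i(1+s_i/\kappa)^{1/3}\le(C_\eta T\kappa^{-1/3})^Ne^{O(\sqrt N)}.
$$

The entropy of any distribution is at most $\langle\Phi\rangle+\ln\int e^{-\Phi}$, for any bounded function $\Phi$. Apply this to the Gibbs distribution, with $e^{-\Phi}$ equal to the last integrand. Together with (D3), it yields

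$$
\frac T3\langle\ln(1+s_i/\kappa)\rangle+B(1-M)-\frac{3D^2}{1-\eta}\langle s_i\rangle\le f-f_*+C_\eta T.\tag{D5}
$$

**Proof of (a).** Set $r^2=T/\kappa\le\sqrt T$. Let $\mathcal K$ be the set of northern-hemisphere configurations with $|\psi_i|\le r$ at every site and $|\sum_ja_j|\le\sqrt T$ on every triangle.

Start from the polydisc $|\psi_i|\le r/2$. The range of each of the $2N/3$ triangle sums can be covered by $C/\kappa$ sets of diameter $\sqrt T$. One of the resulting classes has volume at least

$$
(\pi r^2/4)^N(\kappa/C)^{2N/3}.
$$

Subtracting one of its elements translates this class into $\mathcal K$. Thus $\mathrm{vol}\,\mathcal K\ge(cT\kappa^{-1/3})^N$.

On $\mathcal K$ we have $1-z_i\le r^2$, and (D1) gives $\mathcal H_0\le CTN$. The term $\mathcal H_1$ averages to zero over $\mathcal K$ by the symmetry $\psi\to-\psi$. The surface measure dominates $d^2\psi$, so Jensen's inequality gives

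$$
f-f_*\le CT+B\sqrt T\le C'T.
$$

Concavity gives $s\le\ln(1+s/\kappa)/\Lambda$. The left side of (D5) is therefore at least

$$
\frac T3\Big[1-\frac3{(1-\eta)t}\Big]\langle\ln(1+s_i/\kappa)\rangle+B(1-M).
$$

Choose $\eta$ so that $(1-\eta)(3+\delta)>3$. The bracket is then positive, and all three bounds in Eq. (6) follow.

**Proof of (b).** Repeat a texture $\mathbf m$ periodically. Draw each spin independently and uniformly from a cap of radius $\sqrt T$ about $\mathbf m(D\mathbf r_i)$. Each mean spin shrinks by a factor $1-O(T)$, so the energy changes by $O(T)$ per spin. The entropy is at least $\ln(cT)$ per spin. Optimising over textures gives

$$
f-f_*\le\frac{T\Lambda}3+CT+D^2\big[e_0(b)+o(1)\big].
$$

Insert this in (D5) and drop the two non-negative terms on the left. Since $T/D^2=3t/\Lambda\to0$,

$$
\frac3{1-\eta}\liminf\langle s_i\rangle\ge|e_0(b)|-t.
$$

Letting $\eta\to0$ completes the proof. ∎
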